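\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\bG{\mathbb{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\gf{\mathfrak{f}}
\newcommand\frg{\mathfrak{g}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Accelerated schemes for nonlinear SPDEs]{Accelerated finite difference schemes for fully nonlinear degenerate stochastic PDEs}
\author{Claude}
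\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sign of one explicit function, the Lyapunov exponent of the symbol, decides whether a spatial finite difference scheme for a fully nonlinear, possibly degenerate stochastic PDE can be accelerated to any order along smooth periodic solutions. For symmetric schemes the condition is necessary and sufficient. For other schemes it is sharp up to a term of fourth order in the frequency, and it admits schemes whose second moments explode.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic partial differential equations (SPDEs) of the form
$$
du_t=F_t(x,u_t,Du_t,D^2u_t)\,dt+G^\rho_t(x,u_t,Du_t)\,dw^\rho_t
$$
describe filtering densities, value functions of pathwise control problems and randomly moving fronts. For linear nondegenerate equations, Gy\"ongy and Krylov \cite{GK} proved that a class of finite difference approximations can be expanded in powers of the mesh size $h$. Richardson's method \cite{Ri} then raises their accuracy to any order. We ask whether this remains true for nonlinear equations, and for which schemes.

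The answer is given in terms of
$$
\lambda=\re\Big(\ell-\frac12\sum_\rho (m^\rho)^2\Big),
$$
where $\ell$ and $m^\rho$ are the principal symbols of the linearised drift and noise of the scheme. Theorem \ref{main}, our main result, gives almost sure expansions of all orders for as long as the solution is smooth. It applies if the scheme is symmetric and $\lambda\le0$, and it applies to any scheme with $\lambda\le-\kappa|\xi|^4$ at all frequencies $\xi\in[-\pi,\pi]^d$. The equation may degenerate, no convexity or monotonicity is assumed, and the coefficients are only predictable in $(\omega,t)$. Acceleration follows in Theorem \ref{richardson}.

In the opposite direction, Theorem \ref{necessity} shows that if $\lambda>0$ somewhere, then the scheme fails for generic smooth data. For symmetric schemes we thus obtain a nonlinear stochastic counterpart of the equivalence theorem of Lax and Richtmyer \cite{LR}: convergence, acceleration to any order, and the inequality $\lambda\le0$ are equivalent (Theorem \ref{equivalence}). In particular, the standard central scheme can be accelerated for every smooth parabolic equation of the above form.

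The results of \cite{GK} were extended to degenerate equations in \cite{G} and \cite{GG}, to time discretised equations in \cite{H}, and to finite elements in \cite{GM}. These papers treat linear equations and rest on mean square estimates. Mean square stability is also the notion used in the Fourier analysis of \cite{GR} and in the equivalence theorem of \cite{La}. It is stronger than what is needed: in Example \ref{ex-ms} the second moments grow like $e^{8t/h^2}$, and yet the extrapolated approximations converge almost surely with any order. A related dependence of parabolicity on the order of the moment was found for differential equations in \cite{BV}. For fully nonlinear SPDEs, Seeger \cite{Se} proved convergence of monotone schemes to viscosity solutions, with rates for first order equations. We know of no earlier error expansions for fully nonlinear SPDEs. Local classical solutions were constructed by stochastic characteristics in \cite{DT} and \cite{BKMZ}. The version we need, Theorem \ref{existence}, is proved by the energy method used for linear equations in \cite{KR}.

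Several ideas in the proofs are classical. The reduction to stability of the linearisation about a very accurate approximate solution is due to Strang \cite{St}. Sharp lower bounds for operators were brought into the stability theory of difference schemes by Lax and Nirenberg \cite{LN}; degenerate second order equations require the stronger inequality of Fefferman and Phong \cite{FP}. The condition $\lambda\le-\kappa|\xi|^4$ is modelled on Kreiss's dissipativity \cite{Kr}. The proof of necessity uses logarithmic convexity as in \cite{AN}. The main new step is the passage from mean square to almost sure stability. We multiply the error by $e^{-\Phi_t}$, where $\Phi_t$ is an operator-valued Ornstein--Uhlenbeck process whose relaxation rate depends on the frequency. As in the transformation of Doss \cite{Do}, this removes the harmful part of the noise. Because of the relaxation, it costs only a power of $h$, which Strang's argument can afford.

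We work on the torus with infinitely smooth data, and time is not discretised. Thus the moment estimates under finite smoothness in \cite{GK} and \cite{G} are not special cases of our results. We say nothing about solutions after they lose smoothness.

We end this section with notation. Let $\bT=\bR^d/\bZ^d$ and $T\in(0,\infty)$. We write $\|\cdot\|_s$ and $(\cdot,\cdot)_s$ for the norm and scalar product of $H^s=H^s(\bT)$, with $\|\psi\|_s^2=\sum_{|\alpha|\le s}\|D^\alpha\psi\|_{L_2}^2$, also for $l_2$-valued functions. The independent Wiener processes $w^1,w^2,\dots$ are Wiener processes relative to a filtration satisfying the usual conditions. Repeated indices are summed. For $h=1/n$, $n=1,2,\dots$, put $\bG_h=h\bZ^d/\bZ^d$ and $|v|_h^2=h^d\sum_{x\in\bG_h}|v(x)|^2$. Limits as $h\to0$ are taken along these values. The letter $N$ denotes nonrandom constants independent of $h$.

\section{Formulation of the main results}

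We study the equation
\begin{equation}\label{spde}
du_t=F_t[u_t]\,dt+G^\rho_t[u_t]\,dw^\rho_t
\end{equation}
on $[0,T]\times\bT$, with a nonrandom initial value $u_0\in C^\infty(\bT)$, where
$$
F_t[\psi](x)=F_t(x,\psi(x),D\psi(x),D^2\psi(x)),\quad
G_t[\psi](x)=G_t(x,\psi(x),D\psi(x)).
$$
Call a function of $(\omega,t,x,z)$, with $z$ in a Euclidean space, \emph{regular} if it is predictable in $(\omega,t)$ and infinitely differentiable in $(x,z)$, and if it and each of its derivatives are bounded on every set on which $z$ is bounded.

\begin{assumption}\label{a-reg}
The real-valued function $F$ and the $l_2$-valued function $G=(G^\rho)$ are regular.
\end{assumption}

Let $a^{ij}=a^{ji}$ and $b^{i\rho}$ be the derivatives of $F$ in $D_{ij}\psi$ and of $G^\rho$ in $D_i\psi$.

\begin{assumption}\label{a-par}
The matrix $(2a^{ij}-b^{i\rho}b^{j\rho})$ is nonnegative for all values of the arguments.
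\end{assumption}

If $\tau\le T$ is a stopping time, a \emph{smooth solution on $[0,\tau]$} is an adapted process, continuous in every $H^s$, which satisfies \eqref{spde} for $t\le\tau$.

\begin{theorem}\label{existence}
Let Assumptions \ref{a-reg} and \ref{a-par} hold. For each $R>\|u_0\|_{C^4}$ there are a stopping time $\tau_R>0$ and a smooth solution on $[0,\tau_R]$ such that $\|u_{\tau_R}\|_{C^4}=R$ on $\{\tau_R<T\}$. Any two smooth solutions agree on their common interval. If $F[\psi]$ and $G[\psi]$ are affine in $\psi$, there is a smooth solution on $[0,T]$.
\end{theorem}

To describe the schemes, fix a finite set $\Lambda\subset\bZ^d$ and operators
$$
\delta^h_j\psi(x)=h^{-o_j}\sum_{y\in\Lambda}c_{jy}\psi(x+hy),\quad j=0,\dots,J.
$$
Here $o_j\in\{0,1,2\}$, $\delta_0^h$ is the identity, and the real numbers $c_{jy}$ satisfy $\sum_yc_{jy}P(y)=0$ for all polynomials $P$ of degree less than $o_j$. For smooth $\psi$, Taylor's formula shows that $\delta^h\psi=(\delta_j^h\psi)_{j\le J}$ extends to a smooth function of $(x,h)\in\bT\times\bR$. We consider the system of It\^o equations
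\begin{equation}\label{scheme}
du^h_t=F^h_t[u^h_t]\,dt+G^{h,\rho}_t[u^h_t]\,dw^\rho_t,\quad u^h_0=u_0\quad\text{on }\bG_h,
\end{equation}
where
$$
F^h_t[\psi](x)=\gf_t(x,\delta^h\psi(x),h),\quad G^h_t[\psi](x)=\frg_t(x,\delta^h\psi(x),h).
$$

\begin{assumption}\label{a-cons}
The functions $\gf_t(x,z,h)$ and $\frg_t(x,z,h)$, real-valued and $l_2$-valued respectively, are regular, with $(z,h)$ as the Euclidean variable. The function $\frg$ does not depend on those $z_j$ for which $o_j=2$. Moreover, $F^0[\psi]=F[\psi]$ and $G^0[\psi]=G[\psi]$ for smooth $\psi$.
\end{assumption}

Then \eqref{scheme} has a unique solution up to an explosion time $\zeta^h$, which we set equal to $\infty$ if there is no explosion in $[0,T]$. The scheme is \emph{symmetric} if $F^{-h}[\psi]=F^h[\psi]$ and $G^{-h}[\psi]=G^h[\psi]$ for all $h$ and all smooth $\psi$.

For $\xi\in\bR^d$ put $p_j(\xi)=\sum_yc_{jy}e^{iy\cdot\xi}$ and $\sigma(\xi)=\sum_{r=1}^d|e^{i\xi^r}-1|^2$. Note that $\sigma(\xi)$ is comparable to $|\xi|^2$ on $[-\pi,\pi]^d$. For smooth $\psi$ define
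\begin{equation}\label{symbols}
\ell=\sum_{o_j=2}p_j(\xi)\,\partial_{z_j}\gf,\quad
m^\rho=\sum_{o_j=1}p_j(\xi)\,\partial_{z_j}\frg^\rho,\quad
\lambda=\re\Big(\ell-\frac12\sum_\rho(m^\rho)^2\Big),
\end{equation}
with the derivatives taken at $(t,x,\delta^0\psi(x),0)$. We write $\lambda=\lambda_t[\psi](x,\xi)$ when the arguments matter.

\begin{remark}\label{rem-lambda}
For frozen $\ell$ and $m$, the number $\lambda$ is the almost sure growth rate of the solution of $dV=\ell V\,dt+m^\rho V\,dw^\rho$. Its mean square growth rate is $\lambda+\sum_\rho(\re m^\rho)^2$. The function $\lambda$ is even in $\xi$, and Assumption \ref{a-cons} gives
\begin{equation}\label{smallxi}
\lambda=-(a^{ij}-\tfrac12b^{i\rho}b^{j\rho})\xi^i\xi^j+O(|\xi|^4).
\end{equation}
Hence $\lambda\le0$ implies parabolicity at the point in question.
\end{remark}

\begin{theorem}\label{main}
Let Assumptions \ref{a-reg} and \ref{a-cons} hold, and let $u$ be a smooth solution of \eqref{spde} on $[0,\tau]$. Suppose that one of the following conditions holds for all $\omega$, $t\le\tau$, $x$ and $\xi$:
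\begin{enumerate}
\item[(I)] the scheme is symmetric and $\lambda_t[u_t](x,\xi)\le0$;
\item[(II)] $\lambda_t[u_t](x,\xi)\le-\kappa\sigma^2(\xi)$, where $\kappa>0$ is a constant.
\end{enumerate}
Then there are adapted processes $u^{(0)}=u,u^{(1)},u^{(2)},\dots$ on $[0,\tau]$, continuous in every $H^s$ and independent of $h$, such that the remainders
$$
r^{h,k}_t=\max_{x\in\bG_h}\Big|u^h_t(x)-\sum_{j=0}^k\frac{h^j}{j!}u^{(j)}_t(x)\Big|
$$
have the following properties.
\begin{enumerate}
\item[(a)] Almost surely $\zeta^h>\tau$ for all small $h$, and $\sup_{t\le\tau}r^{h,k}_t=O(h^{k+1})$ for every $k\ge0$.
\item[(b)] For each $\varepsilon>0$ there is a stopping time $\tau'\le\tau$ with $P(\tau'<\tau)\le\varepsilon$ such that, for all $k,q\ge0$ and some $N=N_{k,q,\varepsilon}$,
$$
P\Big(\zeta^h\le\tau'\ \text{ or }\ \sup_{t\le\tau'}r^{h,k}_t>Nh^{k+1}\Big)\le Nh^q.
$$
\end{enumerate}
If the scheme is symmetric, then $u^{(j)}=0$ for odd $j$.
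\end{theorem}

Since $k$ is arbitrary, the expansions also hold for finite differences of $u^h$ of any order. We prove Theorem \ref{main} in Section \ref{sec-main}.

To accelerate the scheme, fix $k\ge0$ and let $\beta_j$ and $\tilde\beta_j$ solve the Vandermonde systems
$$
\sum_{j=0}^k\beta_j2^{-ij}=\sum_{j=0}^k\tilde\beta_j4^{-ij}=\mathbf 1_{i=0},\quad i=0,\dots,k.
$$
On $\bG_h$ set $\bar u^h=\sum_j\beta_ju^{2^{-j}h}$ and $\tilde u^h=\sum_j\tilde\beta_ju^{2^{-j}h}$.

\begin{theorem}\label{richardson}
Under the conditions of Theorem \ref{main}, almost surely
$$
\sup_{t\le\tau}\max_{\bG_h}|\bar u^h_t-u_t|=O(h^{k+1}).
$$
If the scheme is symmetric, then almost surely
$$
\sup_{t\le\tau}\max_{\bG_h}|\tilde u^h_t-u_t|=O(h^{2k+2}).
$$
\end{theorem}

\begin{proof}
Substitute the expansion of order $k$ into $\bar u^h$, and that of order $2k+1$ into $\tilde u^h$. By the choice of the weights, only $u$ and the remainders survive.
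\end{proof}

The next result, proved in Section \ref{sec-nec}, shows what happens when $\lambda$ takes a positive value.

\begin{theorem}\label{necessity}
Let Assumption \ref{a-cons} hold, and let $\gf$ and $\frg$ be independent of $(\omega,t)$. Let $\cO$ be the open set of those $\psi\in C^\infty(\bT)$ for which $\lambda[\psi](x,\xi)>0$ at some $(x,\xi)$. Then for all $u_0$ in a residual subset of $\cO$ and all $\alpha>0$,
\begin{equation}\label{fail}
\liminf_{h\to0}P\Big(\zeta^h>h,\ \sup_{t\le h}\max_{\bG_h}|\delta^h(u^h_t-u_0)|\le h^\alpha\Big)=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{equivalence}
Let Assumptions \ref{a-reg} and \ref{a-cons} hold for a symmetric scheme with $\gf$ and $\frg$ independent of $(\omega,t)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda[\psi](x,\xi)\le0$ for all $\psi$, $x$ and $\xi$.
\item[(ii)] For each $u_0\in C^\infty(\bT)$ there is a smooth solution on some $[0,\tau]$ with $\tau>0$, and the conclusions of Theorem \ref{main} hold along every smooth solution.
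\item[(iii)] For each $u_0\in C^\infty(\bT)$ there are $\alpha>0$ and a smooth solution on some $[0,\tau]$ with $\tau>0$ such that
$$
P\Big(\zeta^h>\tau,\ \sup_{t\le\tau}\max_{\bG_h}|\delta^h(u^h_t-u_t)|\le h^\alpha\Big)\to1 .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{smallxi}, (i) implies Assumption \ref{a-par}, so (ii) follows from Theorems \ref{existence} and \ref{main}. The expansion with $k=2$ gives (iii) with $\alpha=1/2$. Finally, a smooth solution satisfies $\sup_{t\le h\wedge\tau}\|u_t-u_0\|_{C^2}\le h^{1/3}$ with probability tending to one, by Doob's inequality and localisation. Hence under (iii) no $u_0$ satisfies \eqref{fail} for all $\alpha>0$. By Theorem \ref{necessity}, $\cO$ is empty.
\end{proof}

\begin{example}
Replace $D_i$ by the central difference, $D_{ij}$ for $i\ne j$ by the product of central differences, and $D_{ii}$ by the three-point difference. This scheme is symmetric, and
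$$
\lambda=-(a^{ij}-\tfrac12b^{i\rho}b^{j\rho})\sin\xi^i\sin\xi^j-\sum_ia^{ii}(1-\cos\xi^i)^2 .
$$
So (I) holds whenever Assumption \ref{a-par} does, and Theorem \ref{richardson} applies on every $[0,\tau_R]$. Assumption \ref{a-par} holds for the It\^o form of
$$
du=F_0(x,u,Du,D^2u)\,dt+H^\rho(x,u,Du)\circ dw^\rho
$$
if $F_0$ is degenerate elliptic. This includes stochastic Hamilton--Jacobi equations and the stochastic mean curvature flow of graphs.
\end{example}

\begin{example}
The coercivity condition of \cite{GK} gives $2\re\ell+\sum_\rho|m^\rho|^2\le-\kappa\sigma$ when the stencil contains the coordinate vectors. This implies (II).

More generally, take any consistent scheme for a parabolic equation and add $-Kh^2\Delta_h^2u^h$ to its drift, where $\Delta_h$ is the standard discrete Laplacian. This lowers $\lambda$ by $K\sigma^2$. By \eqref{smallxi}, (II) holds on $[0,\tau]$ for large $K$, provided $\|u_t\|_{C^2}$ is bounded there by a constant.
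\end{example}

\begin{example}\label{ex-ms}
Let $d=1$ and approximate $du=D^2u\,dt+Du\,dw$ by
$$
du^h(x)=\Delta_hu^h(x)\,dt+\frac{-3u^h(x)+4u^h(x+h)-u^h(x+2h)}{2h}\,dw .
$$
With $c=\cos\xi$ we have $\ell=-2(1-c)$ and $m=-(1-c)^2+i(2-c)\sin\xi$, so
$$
\lambda=-\tfrac12(1-c)(1-3c+6c^2-2c^3)\le-\tfrac7{32}(1-c).
$$
Thus (II) holds and the scheme can be accelerated to any order. But $2\ell+m^2=8$ at $\xi=\pi$. For $u_0=\sum_{j\ge0}e^{-j}\cos2\pi jx$ and even $n=1/h$ this gives $E|u^h_t|^2_h\ge\exp(8tn^2-n)$.
\end{example}

\begin{example}
Symmetry cannot be dropped from (I), and $\sigma^2$ cannot be replaced by $\sigma^3$ in (II). Let $d=1$, let $\delta_+$ be the forward difference, and approximate $du=\frac12D^2u\,dt+Du\,dw$ by
$$
du^h=(\tfrac12\delta_+^2u^h+h^4\Delta_h^3u^h)\,dt+\delta_+u^h\,dw .
$$
Here $\lambda=-\sigma^3$. The modulus of the $j$th Fourier coefficient is multiplied by $\exp(-t\sigma^3/h^2-w_t\sigma/(2h))$, where $\sigma=\sigma(2\pi jh)$. For $j=[h^{-2/3}]$ the ratio $\sigma^3/h^2$ is bounded and $\sigma/h\ge j^{1/2}$ for small $h$. So for $u_0=\sum_{j\ge0}\exp(-j^{1/3})\cos2\pi jx$ we have $|u^h_t|_h\to\infty$ whenever $w_t<0$.
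\end{example}

\section{Auxiliary facts}

\begin{lemma}\label{energy}
Let Assumptions \ref{a-reg} and \ref{a-par} hold, and let $s\ge0$ be an integer. For smooth $\psi$ with $\|\psi\|_{C^4}\le R$, both
$$
2(\psi,F[\psi])_s+\|G[\psi]\|_s^2\quad\text{and}\quad|(\psi,G[\psi])_s|_{l_2}
$$
are at most $N(1+\|\psi\|_s^2)$, where $N$ depends on $R$ and $s$.

If $F=\cL$ and $G=\cM$ are linear and $s>4+d/2$, then for all smooth $\psi,f,g$,
\begin{equation}\label{lin}
2(\psi,\cL\psi+f)_s+\|\cM\psi+g\|_s^2\le N(\|\psi\|_s^2+\|f\|_s^2+\|g\|_{s+1}^2),
\end{equation}
where $N$ depends only on $s$, $d$ and the $C^{s+1}$ norms of the coefficients.
\end{lemma}

\begin{proof}
First we note that for $|\alpha|=l$ and $|\beta|=l+1$,
\begin{equation}\label{parity}
\Big|\int_\bT c\,D^\alpha\psi\,D^\beta\psi\,dx\Big|\le N\|c\|_{C^1}\|\psi\|_l^2 .
\end{equation}
Indeed, we can exchange $\alpha$ and $\beta$ by $2l+1$ integrations by parts, each time moving one derivative away from the factor of order $l+1$. This changes the sign of the integral, and every additional term is bounded as claimed.

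Fix $\alpha$ with $l=|\alpha|\le s$ and put $v=D^\alpha\psi$. For $l\le2$ all the terms containing $D^\alpha$ are bounded, so let $l\ge3$. By the chain rule, $D^\alpha F[\psi]$ is a sum of products $D^{\beta_1}\psi\cdots D^{\beta_q}\psi$ with $\sum_i(|\beta_i|-2)_+\le l$, multiplied by derivatives of $F$. Separating the factors of orders $l+2$ and $l+1$, we get
$$
D^\alpha F[\psi]=a^{ij}D_{ij}v+\sum_{|\beta|=l+1}c_\beta D^\beta\psi+r .
$$
The $c_\beta$ involve at most three derivatives of $\psi$, so they are bounded in $C^1$. All factors in $r$ have order at most $l$.

A product in $r$ with at most one factor of order greater than $4$ has $L_2$ norm at most $N(1+\|\psi\|_l)$. If there are two or more such factors, then $\sum_i(|\beta_i|-4)_+\le l-4$. The same bound then follows from Moser's inequality \cite[Ch.~13, \S3]{T},
$$
\|D^{\gamma_1}V\cdots D^{\gamma_q}V\|_0\le N\|V\|_{L_\infty}^{q-1}\|V\|_{|\gamma_1|+\dots+|\gamma_q|},
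$$
applied to $V=D^4\psi$. So $\|r\|_0\le N(1+\|\psi\|_l)$. The same count, with $\sum_i(|\beta_i|-1)_+\le l$ and one more differentiation of the remainder, gives
$$
D^\alpha G^\rho[\psi]=b^{i\rho}D_iv+\sum_{|\beta|=l}c^\rho_\beta D^\beta\psi+r^\rho,
$$
with $(c_\beta^\rho)$ bounded in $C^1$ and $\|(r^\rho)\|_1\le N(1+\|\psi\|_l)$.

Now integrate by parts in the terms $(v,a^{ij}D_{ij}v)_0$ and $(b^{i\rho}D_iv,r^\rho)_0$. Apply \eqref{parity} to all remaining products of derivatives of orders $l$ and $l+1$. We obtain
$$
2(v,D^\alpha F[\psi])_0+\|D^\alpha G[\psi]\|_0^2\le-\int_\bT(2a^{ij}-b^{i\rho}b^{j\rho})D_ivD_jv\,dx+N(1+\|\psi\|_l^2),
$$
which proves the first bound. The second follows from $2(v,b^iD_iv)_0=-(v,vD_ib^i)_0$.

In the linear case the argument uses only $s+1$ derivatives of the coefficients. By homogeneity and the embedding $H^s\subset C^4$ it gives \eqref{lin} for $f=g=0$. It remains to note that $|(\cM\psi,g)_s|\le N\|\psi\|_s\|g\|_{s+1}$, by integration by parts.
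\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\Pi_n$ be the projection onto the Fourier modes of size at most $n$. Take a Lipschitz function $\theta$ with values in $[0,1]$, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. Solve the finite-dimensional equations
$$
dv^n=\theta_n^2\,\Pi_nF[v^n]\,dt+\theta_n\Pi_nG^\rho[v^n]\,dw^\rho,\quad v^n_0=\Pi_nu_0,
$$
where $\theta_n=\theta(\|v^n\|_{C^4})$. Lemma \ref{energy}, It\^o's formula and the inequalities of Davis and Gronwall give
\begin{equation}\label{apriori}
\sup_nE\sup_{t\le T}\|v^n_t\|_s^2<\infty\quad\text{for every }s.
\end{equation}

Fix $s>4+d/2$ and $n\ge n'$. Stop both $v^n$ and $v^{n'}$ when one of their $H^{s+d+4}$ norms reaches a level $K$. The difference $v=v^n-v^{n'}$ satisfies
$$
F[v^n]-F[v^{n'}]=\cL v,\quad G[v^n]-G[v^{n'}]=\cM v,
$$
where the coefficients of $\cL$ and $\cM$ are averages of derivatives of $F$ and $G$. They are bounded in $C^{s+1}$, and they satisfy the parabolicity condition by Jensen's inequality. Thus
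$$
dv=\Pi_n(\theta_n^2\cL v+f)\,dt+\Pi_n(\theta_n\cM^\rho v+g^\rho)\,dw^\rho,
$$
with $\|f\|_s+\|g\|_{s+1}\le N_K(\|v\|_s+1/n')$. By \eqref{lin} and Gronwall's lemma, $E\|v_\vartheta\|_s^2\le N_K/n'^2$ for every stopping time $\vartheta$ before level $K$ is reached. Together with \eqref{apriori}, this shows that $v^n$ is a Cauchy sequence in probability in $C([0,T],H^s)$ for every $s$.

The limit solves \eqref{spde} until the time $\tau_R$ at which its $C^4$ norm first reaches $R$, with $\tau_R=T$ if this never happens. The same estimate for a difference, without $\Pi_n$ and $\theta$, gives uniqueness. In the affine case \eqref{lin} bounds $E\|u_{\tau_R}\|_s^2$ independently of $R$, so $P(\tau_R<T)\to0$ as $R\to\infty$.
\end{proof}

Next we recall the Weyl calculus in the form we need. Corresponding to conditions (I) and (II), we use one of two pairs of functions of $\eta\in\bR^d$:
$$
\text{(I)}\quad\nu=1,\ \ \mu=1/h;\qquad\qquad
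\text{(II)}\quad\nu=1+\sigma(h\eta)/h,\ \ \mu=(\nu/h)^{1/2}.
$$
In both cases $\mu\ge1$, $\mu$ is Lipschitz with constant $1$, and
\begin{equation}\label{weights}
1\le\nu\le N\mu\le N^2/h,\qquad\nu^{1/8}/\mu\le h^{1/2}.
\end{equation}
For $\varpi=\varpi(\eta)>0$, let $S(\varpi)$ consist of the families of symbols $a(x,\eta)$ which have period $1$ in each $x^i$ and $2\pi/h$ in each $\eta^i$, and satisfy
$$
|\partial_x^\alpha\partial_\eta^\beta a|\le N_{\alpha\beta}\,\varpi\mu^{-|\beta|}
$$
uniformly in $h$ and any other parameters. The Weyl quantisation of $a=\sum_{y\in\bZ^d}a_y(x)e^{ihy\cdot\eta}$ is
\begin{equation}\label{weyl}
\Op(a)v(x)=\sum_ya_y(x+hy/2)\,v(x+hy).
\end{equation}
Its adjoint is $\Op(\bar a)$.

Since $\mu\ge1$ is Lipschitz, the metric $|dx|^2+\mu^{-2}|d\eta|^2$ is slowly varying and temperate, uniformly in $h$, and its Planck function is $1/\mu$. Products $\varpi,\varpi'$ of powers of $\mu$ and $\nu$ are temperate weights, also uniformly in $h$. Therefore the following facts hold on $L_2(\bR^d)$, by Theorems 18.5.4, 18.6.3 and 18.6.8 of \cite{Ho}. The constants depend only on the structure constants of the metric and weights and on finitely many seminorms of the symbols; see \cite{De}.
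\begin{enumerate}
\item[(W1)] If $a\in S(\varpi)$ and $b\in S(\varpi')$, then $\Op(a)\Op(b)=\Op(c)$, where $c-ab-\frac1{2i}\{a,b\}\in S(\varpi\varpi'\mu^{-2})$.
\item[(W2)] If $a\in S(1)$, then $\|\Op(a)\|\le N$.
\item[(W3)] If $a\in S(\mu^2)$ is real and $a\le N$, then $\Op(a)\le N'$. This is the Fefferman--Phong inequality.
\end{enumerate}

Formula \eqref{weyl} also defines operators on $l_2(\bG_h)$, and (W1)--(W3) remain true there. For (W1) this is clear. To transfer an upper bound on a quadratic form, extend $v\in l_2(\bG_h)$ periodically and apply the bound to
$$
\sum_{z\in h\bZ^d,\ |z|\le r}v(z)\chi_\varepsilon(x-z),
$$
where $\|\chi_\varepsilon\|_{L_2}=1$ and $\chi_\varepsilon(x)=0$ for $|x|\geq\varepsilon$. Let $\varepsilon\to0$, divide by $r^d$, and let $r\to\infty$. This gives (W3), and applied to $\Op(a)^*\Op(a)$ it gives (W2).

Let $\Psi(\varpi)$ be the class of families of operators on $l_2(\bG_h)$ which, for every $q$, can be written as $\Op(a)$ with $a\in S(\varpi)$ plus an operator of norm at most $N_qh^q$. By (W1),
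\begin{equation}\label{rules}
\Psi(\varpi)\Psi(\varpi')\subset\Psi(\varpi\varpi'),\quad
[\Psi(\varpi),\Psi(\varpi')]\subset\Psi(\varpi\varpi'/\mu),
\end{equation}
and $\Op(a)^2-\Op(a^2)\in\Psi(1)$ for $a\in S(\mu)$. For families indexed by $\rho$ we require each seminorm and each remainder to be square summable in $\rho$, with a bounded sum. By the Cauchy--Schwarz inequality, the same rules then hold for products summed over $\rho$.

Given a matrix $\Phi$, we write for any matrix $A$
$$
A(\theta)=e^{-\theta\Phi}Ae^{\theta\Phi},\qquad\bar A=\int_0^1A(\theta)\,d\theta .
$$

\begin{lemma}\label{conj}
Let $\Phi\in\Psi(\nu^{1/8})$ and $\|\Phi\|\le c\log(e/h)$. If $A\in\Psi(\varpi)$, then, uniformly in $\theta\in[0,1]$,
$$
A(\theta)-A\in\Psi(\varpi\nu^{1/8}\mu^{-1}),\quad
A(\theta)-A+\theta[\Phi,A]\in\Psi(\varpi\nu^{1/4}\mu^{-2}).
$$
\end{lemma}

\begin{proof}
Apply Taylor's formula in $\theta$. By \eqref{rules}, the $i$-fold commutator of $\Phi$ with $A$ lies in $\Psi(\varpi(\nu^{1/8}/\mu)^i)$. By \eqref{weights}, the remainder after $I$ terms has norm at most $N_Ih^{-2c}h^{I/2}\sup\varpi$. This is $O(h^q)$ when $I$ is large.
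\end{proof}

\begin{lemma}\label{ito}
Let a matrix process $\Phi$ and a vector process $v$ satisfy
$$
d\Phi=R^\rho\,dw^\rho-\Gamma\,dt,\quad dv=(Lv+f)\,dt+(M^\rho v+g^\rho)\,dw^\rho .
$$
Then $\tilde v=e^{-\Phi}v$ satisfies
$$
d\tilde v=(\cA\tilde v+e^{-\Phi}f-\bar R^\rho e^{-\Phi}g^\rho)\,dt+(\cB^\rho\tilde v+e^{-\Phi}g^\rho)\,dw^\rho,
$$
where $\cB^\rho=M^\rho(1)-\bar R^\rho$ and
$$
\cA=L(1)+\bar\Gamma+\int_0^1\!\!\int_0^{\theta'}R^\rho(\theta)R^\rho(\theta')\,d\theta\,d\theta'-\bar R^\rho M^\rho(1).
$$
\end{lemma}

\begin{proof}
Duhamel's formula gives
$$
e^{-\Phi-H}=\Big(1-\bar H+\int_0^1\!\!\int_0^{\theta'}H(\theta)H(\theta')\,d\theta\,d\theta'+O(\|H\|^3)\Big)e^{-\Phi}.
$$
This identifies the first two derivatives of the exponential, and It\^o's formula yields the result.
\end{proof}

\begin{lemma}\label{levy}
Let $W$ be a continuous martingale in a Hilbert space, with $W_t=0$ for $t\le0$ and $d\langle W\rangle_t\le K\,dt$. Then almost surely there is a finite $C$ such that
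\begin{equation}\label{modulus}
\|W_t-W_{t-r}\|\le C\big(r\log(e+1/r)\big)^{1/2},\quad t\le T,\ r>0 .
\end{equation}
If \eqref{modulus} holds at a given $t$, then $X_t(\gamma)=\int_0^te^{-\gamma(t-r)}\,dW_r$ satisfies
\begin{equation}\label{ou}
\|(\gamma\partial_\gamma)^iX_t(\gamma)\|\le N_iC\big(\gamma^{-1}\log(e+\gamma)\big)^{1/2},\quad\gamma>0,\ i\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
On an interval $[r,r+\Delta]$, the process $(K\Delta+\|W_t-W_r\|^2)^{1/2}$ has drift at most $(K/\Delta)^{1/2}$. The quadratic variation of its martingale part is at most $K\Delta$. Hence
$$
P\Big(\sup_{r\le t\le r+\Delta}\|W_t-W_r\|\ge2(K\Delta)^{1/2}+a\Big)\le e^{-a^2/(2K\Delta)} .
$$
Take $a^2=4K\Delta\log(1/\Delta)$ and apply the Borel--Cantelli lemma to the dyadic intervals. This gives \eqref{modulus}.

Integration by parts shows that
$$
X_t(\gamma)=\int_0^\infty\gamma e^{-\gamma r}(W_t-W_{t-r})\,dr .
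$$
The operator $(\gamma\partial_\gamma)^i$ multiplies the kernel by a polynomial in $\gamma r$. After the substitution $r\to r/\gamma$, estimate \eqref{ou} follows from \eqref{modulus} and $\log(e+\gamma/r)\le\log(e+\gamma)+\log(1+1/r)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

We shall use the following localisation. Suppose that we are given countably many adapted, nondecreasing, left-continuous finite processes on $[0,\tau]$, with nonrandom initial values. For every $\varepsilon>0$ there is a stopping time $\tau'\le\tau$ with $P(\tau'<\tau)\le\varepsilon$ such that each process is bounded on $[0,\tau']$ by a constant. It suffices to stop when, for some $i$, the $i$th process passes a level which it exceeds with probability at most $2^{-i}\varepsilon$.

We first construct the coefficients. Put $u^{(0)}=u$ and $U^{h,j}=\sum_{i\le j}h^iu^{(i)}/i!$. For $j\ge1$ let $u^{(j)}_0=0$ and
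\begin{equation}\label{corrector}
du^{(j)}=\partial_h^j\big(F^h[U^{h,j}]\big)\big|_{h=0}\,dt+\partial_h^j\big(G^{h,\rho}[U^{h,j}]\big)\big|_{h=0}\,dw^\rho .
\end{equation}
This is the linearisation of \eqref{spde} at $u$, with free terms determined by $u^{(0)},\dots,u^{(j-1)}$. It is parabolic by \eqref{smallxi}. Localise so that all Sobolev norms of these $j$ processes are bounded, and set the coefficients and free terms equal to zero after the stopping time. Then Theorem \ref{existence} gives a unique smooth solution. Letting $\varepsilon\to0$ defines $u^{(j)}$ on $[0,\tau]$.

If the scheme is symmetric, then $u^{(j)}=0$ for odd $j$, by induction. Indeed, $U^{h,j-1}$ is even in $h$, hence so are $F^h[U^{h,j-1}]$ and $G^h[U^{h,j-1}]$, and the free terms in \eqref{corrector} vanish.

Fix $\varepsilon>0$ and choose $\tau'$ so that every $\|u^{(j)}_t\|_s$ is bounded on $[0,\tau']$. For $o_j=1$ the processes
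$$
W^j_t(x)=\int_0^{t\wedge\tau'}\partial_{z_j}\frg^\rho_r(x,\delta^0u_r(x),0)\,dw^\rho_r
$$
satisfy the hypotheses of Lemma \ref{levy} in every $H^s$. We decrease $\tau'$ so that for each $j$ and $s$ the bound \eqref{modulus} holds for $t\le\tau'$ with a nonrandom $C$. All this can be done with $P(\tau'<\tau)\le\varepsilon$. From now on $t\le\tau'$, and $\ell,m,\lambda$ are evaluated along $u$.

Fix an integer $K$ and let $U^h=U^{h,K}$. By \eqref{corrector} and Taylor's formula in $h$,
\begin{equation}\label{defect}
dU^h=(F^h[U^h]+O(h^{K+1}))\,dt+(G^{h,\rho}[U^h]+O(h^{K+1}))\,dw^\rho,
\end{equation}
uniformly in $(\omega,t,x)$, where the second error is measured in $l_2$. Let $L$ and $M=(M^\rho)$ be the linearisations of $F^h$ and $G^h$ at $U^h$. Inside $\Op$, functions of $\xi$ are evaluated at $\xi=h\eta$.

\begin{lemma}\label{structure}
We have $L=L_0+L_1+L_2$ and $M=R+S+Z+M'$, where
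$$
L_0=h^{-2}\Op(\re\ell),\quad R=h^{-1}\Op(\re m),\quad S=ih^{-1}\Op(\im m),
$$
the operator $L_1$ is skew-adjoint, each $Z^\rho$ is self-adjoint, and
\begin{gather*}
L_0\in\Psi(\mu^2),\quad L_1\in\Psi(\mu\nu),\quad L_2\in\Psi(\nu),\\
R\in\Psi(\nu),\quad S\in\Psi(\mu),\quad Z\in\Psi(1),\quad M'\in\Psi(\nu/\mu).
\end{gather*}
In case (I), $R=0$.
\end{lemma}

\begin{proof}
Put $f_j(x,h)=\partial_{z_j}\gf(x,\delta^hU^h(x),h)$. By \eqref{weyl}, $L=h^{-2}\Op(\hat\ell)$ with
$$
\hat\ell(x,\xi,h)=\sum_jh^{2-o_j}\sum_yc_{jy}f_j(x-hy/2,h)e^{iy\cdot\xi}.
$$
Similarly $M=h^{-1}\Op(\hat m)$. These functions are smooth in $(x,\xi,h)$ with bounded derivatives. The sup norms of the derivatives of $\hat m^\rho$ are square summable in $\rho$, by Sobolev's embedding in $(x,h)$. At $h=0$ the two functions equal $\ell$ and $m$. Their real parts are even in $\xi$ and their imaginary parts are odd. The moment conditions on $c_{jy}$ give
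$$
\hat\ell=O(|\xi|^2+h^2),\quad\hat m=O(|\xi|+|h|).
$$
We define $L_1,L_2,Z,M'$ by the symbols
$$
\frac{i\im\hat\ell}{h^2},\qquad\frac{\re(\hat\ell-\ell)}{h^2},\qquad\frac{\re(\hat m-m)}{h},\qquad\frac{i\im(\hat m-m)}{h}.
$$

In case (I), $U^{-h}=U^h$, so $L$ and $M$ are even in $h$. Comparing the coefficients of the shifts for small $h$, we find that $\hat\ell$ is unchanged, and $\hat m$ changes sign, when $(\xi,h)$ is replaced by $(-\xi,-h)$. Hence $\re\hat\ell$ and $\im\hat m$ are even in $h$, while $\im\hat\ell$ and $\re\hat m$ are odd. The assertions follow, because with $\mu=1/h$ every smooth periodic function of $(x,\xi,h)$ with bounded derivatives defines a symbol in $S(1)$.

In case (II), give the monomial $\xi^\beta h^i$ the degree $|\beta|+2i$. On $[-\pi,\pi]^d$ the function $h\mu=(h+\sigma)^{1/2}$ is comparable to $h^{1/2}+|\xi|$. So a smooth periodic function whose Taylor series at $(\xi,h)=0$ has only terms of degree at least $q$ defines a symbol in $S((h\mu)^q)$. By the parity and vanishing properties above, we may take
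\begin{itemize}
\item $q=3$ for $\im\hat\ell$;
\item $q=2$ for $\re\ell$, $\re m$ and $\re(\hat\ell-\ell)/h$;
\item $q=1$ for $\im m$ and $\im(\hat m-m)/h$;
\item $q=0$ for $\re(\hat m-m)/h$.
\end{itemize}
Since $\nu=h\mu^2$, these are the stated inclusions.
\end{proof}

The operator $R$ is responsible for the gap between almost sure and mean square growth. The next lemma provides the process that removes it.

\begin{lemma}\label{gauge}
In case (II) there are a function $\gamma(\eta)>0$ and real adapted symbols $\varphi_t(x,\eta)$, independent of $K$, such that $\varphi_0=0$,
\begin{equation}\label{dphi}
d\varphi=h^{-1}\re m^\rho(x,h\eta)\,dw^\rho-\gamma\varphi\,dt,
\end{equation}
and $\varphi\in S(\log(e+\nu))$, $\gamma\varphi\in S(\nu^2)$, $|\gamma\varphi|\le\kappa\nu^2/4$.
\end{lemma}

\begin{proof}
Let $X^j_t(x,\gamma)$ be associated with $W^j$ as in Lemma \ref{levy}. For $\varepsilon_0\in(0,1]$ put
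$$
\gamma=\frac{\varepsilon_0\nu^2}{\log(e+\nu)},\qquad
\varphi_t(x,\eta)=\sum_{o_j=1}h^{-1}\re p_j(h\eta)\,X^j_t(x,\gamma(\eta)).
$$
Then \eqref{dphi} holds. As in the preceding proof, $\nu$ and $h^{-1}\re p_j(h\eta)$ belong to $S(\nu)$. In particular $|\partial_\eta^\beta\log\gamma|\le N\mu^{-|\beta|}$ for $\beta\ne0$. Also $\log(e+\gamma)\le2\log(e+\nu)$. Now \eqref{ou}, Sobolev's embedding and the chain rule give
$$
|\partial_x^\alpha\partial_\eta^\beta\varphi|\le N_{\alpha\beta}\,\varepsilon_0^{-1/2}\log(e+\nu)\,\mu^{-|\beta|},
$$
with $N_{\alpha\beta}$ independent of $\varepsilon_0$. Thus $\gamma\varphi\in S(\nu^2)$ and $|\gamma\varphi|\le N_{00}\varepsilon_0^{1/2}\nu^2$. It remains to take $\varepsilon_0$ small.
\end{proof}

We can now prove that the linearised scheme is stable up to a fixed power of $h$.

\begin{theorem}\label{stability}
There is a constant $c_0$, independent of $K$, with the following property. If $\vartheta\le\tau'$ is a stopping time, $v_0=0$, and
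$$
dv=(Lv+f)\,dt+(M^\rho v+g^\rho)\,dw^\rho\quad\text{on }[0,\vartheta]\times\bG_h,
$$
then
$$
E|v_\vartheta|_h^2\le Nh^{-c_0}E\int_0^\vartheta(|f_t|_h^2+|g_t|_h^2)\,dt .
$$
\end{theorem}

\begin{proof}
In case (II) put $\Phi=\Op(\varphi)$ and $\Gamma=\Op(\gamma\varphi)$. In case (I) take $\varphi=0$ and $\Phi=\Gamma=0$. In both cases $\Phi$ and $\Gamma$ are self-adjoint, $\Phi\in\Psi(\nu^{1/8})$, $\Gamma\in\Psi(\nu^2)$, and
$$
d\Phi=R^\rho\,dw^\rho-\Gamma\,dt .
$$
By (W2), $\|\Phi\|\le c\log(e/h)$ with $c$ independent of $K$. So Lemmas \ref{conj} and \ref{ito} apply. We claim that
\begin{equation}\label{Q}
Q:=\cA+\cA^*+(\cB^\rho)^*\cB^\rho\le N .
\end{equation}

Write $\equiv$ for equality modulo $\Psi(\nu^{3/2})$, and suppress the summation index $\rho$. We use \eqref{rules}, Lemmas \ref{conj} and \ref{structure}, and the inequality $\nu\le N\mu$. Since $L\in\Psi(\mu^2)$ and $[\Phi,L_1+L_2]\in\Psi(\nu^{9/8})$, we have
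$$
L(1)\equiv L-[\Phi,L]\equiv L_0+L_1-[\Phi,L_0].
$$
The last two terms are skew-adjoint. Hence
$$
L(1)+L(1)^*\equiv2L_0 .
$$
Also $\bar\Gamma\equiv\Gamma$. The operator $Z'=Z-[\Phi,S]$ is self-adjoint and lies in $\Psi(\nu^{1/8})$, and
$$
R(\theta)-R\in\Psi(\nu^{9/8}/\mu),\qquad M(1)-R-S-Z'\in\Psi(\nu^{9/8}/\mu).
$$
It follows that
$$
\int_0^1\!\!\int_0^{\theta'}R(\theta)R(\theta')\,d\theta\,d\theta'\equiv\tfrac12R^2,\qquad\bar RM(1)\equiv R^2+RS,
$$
where $RS+(RS)^*=[R,S]\equiv0$. Finally, $\cB-S-Z'\in\Psi(\nu^{9/8}/\mu)$, so
$$
\cB^*\cB\equiv(-S+Z')(S+Z')\equiv-S^2+[Z',S]\equiv-S^2 .
$$
Adding these relations, we obtain
$$
Q\equiv2L_0+2\Gamma-R^2-S^2\equiv\Op(2h^{-2}\lambda+2\gamma\varphi),
$$
because $\re(m^2)=(\re m)^2-(\im m)^2$.

Since $Q$ is self-adjoint, up to a bounded operator it equals $\Op(a)$, where
$$
a=2h^{-2}\lambda+2\gamma\varphi+a'\in S(\mu^2)
$$
and $a'\in S(\nu^{3/2})$ is real. In case (I), $a\le a'\le N$. In case (II), $\sigma/h=\nu-1$, so
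$$
a\le-2\kappa(\nu-1)^2+\tfrac12\kappa\nu^2+N\nu^{3/2}\le N' .
$$
Thus (W3) proves \eqref{Q}.

We have $\|e^{\pm\Phi}\|\le Nh^{-c}$, and the norms of $\cB$ and $\bar R$ are at most $N/h$. By Lemma \ref{ito} and \eqref{Q}, the drift of $|\tilde v|_h^2$ is therefore at most
$$
N|\tilde v|_h^2+Nh^{-2c-2}(|f|_h^2+|g|_h^2).
$$
Gronwall's lemma and the bound $|v|_h\le Nh^{-c}|\tilde v|_h$ give the result with $c_0=4c+2$.
\end{proof}

To finish the proof of Theorem \ref{main}, fix $k$ and $q$. Choose $p$ and then $K$ so that
$$
p\ge k+2+d/2,\qquad2p-8-2d-c_0\ge q,\qquad K\ge2p .
$$
This order of choice is possible because $c_0$ does not depend on $K$. Put $v=u^h-U^h$ on $\bG_h$, and let $\vartheta$ be the minimum of $\tau'$ and the first time at which $|v|_h=h^p$. Then $\vartheta<\zeta^h$, and on $[0,\vartheta]$
$$
\max_{\bG_h}|\delta^hv|\le Nh^{p-2-d/2}\le N .
$$
By \eqref{defect} and Taylor's formula, $v$ satisfies the equation of Theorem \ref{stability} with
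$$
|f|_h+|g|_h\le N(h^{K+1}+h^{2p-4-d})\le Nh^{2p-4-d}.
$$
Consequently
$$
P(|v_\vartheta|_h=h^p)\le h^{-2p}E|v_\vartheta|_h^2\le Nh^{2p-8-2d-c_0}\le Nh^q .
$$
Outside this event $\vartheta=\tau'$, and $\max_{\bG_h}|v|\le h^{p-d/2}\le h^{k+1}$ on $[0,\tau']$. Since also $|U^{h,K}-U^{h,k}|\le Nh^{k+1}$, assertion (b) follows. Taking $q=2$, applying the Borel--Cantelli lemma and letting $\varepsilon\to0$, we get (a). \qed

\section{Proof of Theorem \ref{necessity}}\label{sec-nec}

Let $\Omega_h(\psi,\alpha)$ be the event in \eqref{fail} for the initial value $\psi$. It suffices to show that for $\alpha,\varepsilon\in(0,1)$ and each $n_0$ the set
$$
C=\{\psi\in\cO:\ P(\Omega_{1/n}(\psi,\alpha))\ge\varepsilon\text{ for all }n\ge n_0\}
$$
is nowhere dense. Indeed, countably many such sets cover all the $\psi\in\cO$ for which \eqref{fail} fails for some $\alpha$.

On $\Omega_h(\psi,\alpha)$ the solution stays in a bounded set, since $\delta^h_0$ is the identity. So in studying this event for fixed $h$ we may truncate the coefficients of \eqref{scheme}. The solution then depends continuously in probability on $\psi$. By Fatou's lemma $P(\Omega_h(\psi,\alpha))$ is upper semicontinuous in $\psi$, and $C$ is closed in $\cO$.

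Suppose that $C$ has an interior point $\psi$. Then for some $K$ it contains all smooth functions close enough to $\psi$ in $C^K$. From now on $\ell,m,\lambda$ are evaluated at $\psi$. Choose $\xi_0\notin\pi\bZ^d$, $\lambda_0>0$ and a real smooth $\chi\not\equiv0$ such that $\lambda(x,\xi_0)\ge2\lambda_0$ on the support of $\chi$. Take $\eta_h\in2\pi\bZ^d$ with $h\eta_h\to\xi_0$, and put
$$
\psi_j=\psi+jh^{K+3}\chi(x)\cos(\eta_h\cdot x),\quad j=1,\dots,I,\qquad I=\lceil2/\varepsilon\rceil .
$$
For small $h$ all the $\psi_j$ belong to $C$. The probabilities of the events $\Omega_h(\psi_j,\alpha)$ then add up to at least $2$. So two of them have an intersection $\Omega'_h$ with
\begin{equation}\label{inter}
P(\Omega'_h)\ge I^{-2}.
\end{equation}
Let $v$ be the difference of the two corresponding solutions. On $\Omega'_h$ we have $|v|_h\le N$ up to time $h$. We shall derive a contradiction.

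For a trigonometric polynomial $a(x,\xi)=\sum_ya_y(x)e^{iy\cdot\xi}$ of bounded degree, put $\langle a\rangle v(x)=\sum_ya_y(x)v(x+hy)$. Products and adjoints of such operators correspond to products and complex conjugates of the symbols, with errors $O(h)$ controlled by the $C^1$ norms of the coefficients. Let $A=\langle\ell\rangle$ and $B^\rho=\langle m^\rho\rangle$.

We pass to the time $r=t/h^2$ and the Wiener processes $\tilde w^\rho_r=h^{-1}w^\rho_{h^2r}$, and consider
$$
r\le r_h:=(K+5)\lambda_0^{-1}\log(1/h).
$$
Note that $h^2r_h\le h$ for small $h$. As long as both solutions obey the bound defining $\Omega_h$, their differences $\delta^h$ lie within $Nh^\alpha$ of $\delta^0\psi$. During this time the mean value theorem gives
$$
dv=(A+A')v\,dr+(B^\rho+B'^\rho)v\,d\tilde w^\rho,
$$
where $A'$ and $B'$ are predictable and $\|A'\|^2+\sum_\rho\|B'^\rho\|^2\le Nh^{2\alpha}$.

Let $\Phi_r=B^\rho\tilde w^\rho_r$. By Doob's inequality in a Sobolev space, with probability tending to one the $C^1$ norms of the coefficients of $m^\rho\tilde w_r^\rho$ stay below $r_h^{2/3}$ for $r\le r_h$. As long as they do, we have $\|e^{\pm\theta\Phi}\|\le h^{-o(1)}$ for $\theta\in[0,1]$, and the commutators of $\Phi$ with $A$ and $B$ are $O(h^{1-o(1)})$. Hence so are $A(\theta)-A$ and $B(\theta)-B$. Apply Lemma \ref{ito} with $R=B$ and $\Gamma=0$. For $\tilde v=e^{-\Phi}v$ and small $h$ it gives
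\begin{equation}\label{tildev}
d\tilde v=(A_0+X)\tilde v\,dr+Y^\rho\tilde v\,d\tilde w^\rho,\qquad A_0=A-\tfrac12B^\rho B^\rho,
\end{equation}
with $\|X\|^2+\sum_\rho\|Y^\rho\|^2\le h^\alpha$. After the first time at which one of the bounds used above fails, we set $X=Y=0$ and continue $\tilde v$ as the solution of \eqref{tildev}. This solution never vanishes.

Write $A_0=H+H'$, with $H$ self-adjoint and $H'$ skew-adjoint. Then $H=\langle\lambda\rangle+O(h)$ and $[H,H']=O(h)$. Consider the quotient
$$
q_r=(H\tilde v_r,\tilde v_r)_h/|\tilde v_r|_h^2 .
$$
Since $\lambda$ is even in $\xi$, we have $Hv_0=\lambda(\cdot,\xi_0)v_0+o(h^{K+3})$ uniformly on $\bG_h$. Since $\xi_0\notin\pi\bZ^d$, summation by parts shows that $|\chi\cos(\eta_h\cdot x)|_h^2\to\|\chi\|_0^2/2$. Therefore
$$
|v_0|_h\ge h^{K+3}/N,\qquad q_0\ge2\lambda_0-o(1).
$$

In It\^o's formula for $q$, the contribution of $A_0$ to the drift is
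$$
2\Big(\frac{|H\tilde v|_h^2}{|\tilde v|_h^2}-q^2\Big)+\frac{([H,H']\tilde v,\tilde v)_h}{|\tilde v|_h^2}\ge-Nh,
$$
by the Cauchy--Schwarz inequality. The quotient is homogeneous of degree zero and $\|H\|\le N$. So $X$ and $Y$ contribute a drift $O(h^{\alpha/2})$ and a martingale whose quadratic variation is at most $Nh^\alpha r_h$. With errors of the same two kinds, $d\log|\tilde v|_h=q\,dr$.

Since $h^{\alpha/2}r_h^2\to0$, it follows that with probability tending to one $q_r\ge3\lambda_0/2$ on $[0,r_h]$ and
$$
|\tilde v_{r_h}|_h\ge e^{\lambda_0r_h}|v_0|_h\ge h^{-2}/N .
$$
Thus on $\Omega'_h$, outside an event whose probability tends to zero, $|v|_h\ge h^{-1}$ at the time $h^2r_h\le h$. This contradicts \eqref{inter} and the bound $|v|_h\le N$. Hence $C$ has no interior points, and the theorem is proved. \qed

\end{document}
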